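\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\ov}{\overline}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\G}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\n}{\bm n}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Rt}{\operatorname{Re}}
\newcommand{\I}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\jb}[1]{\langle #1\rangle}

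\title{\bf A Rellich theorem for unbounded rough surfaces,\\
with application to acoustic-elastic interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study acoustic scattering by a bounded, non-absorbing body near an unbounded rough surface or
interface in two and three dimensions. We first prove an analogue of Rellich's lemma: if the
scattering problem for the rough structure alone is well posed, then a wave which is outgoing away
from the body and radiates no energy must vanish above the structure. No periodicity, smoothness or
flatness at infinity is assumed. It follows that an elastic body above a sound-soft rough surface, or
buried under a rough interface, has no trapped modes other than its Jones modes. We deduce
solvability at every frequency, convergence of the time-harmonic perfectly matched layer (PML)
method, and local energy decay for the transient problem. Finally, we construct a sound-hard $C^2$
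graph in the plane which carries a square integrable trapped mode, so the hypothesis of the theorem
cannot be dropped. The main tool is a weighted estimate for functions with a spectral gap which is
uniform in the degree of the weight.
\end{abstract}

\section{Introduction}

Let a bounded elastic body be immersed in a compressible, inviscid fluid above an unbounded rough
surface, and let sound be emitted near the body. This configuration combines two classical models.
The first is fluid-solid interaction in free space. There the time-harmonic problem is uniquely
solvable up to the Jones modes, which are free vibrations of the body with no normal displacement on
its boundary \cite{Jones,LM}. The second is rough surface scattering, where the Sommerfeld condition
is replaced by an upward radiation condition. Well-posedness at all frequencies is known for
sound-soft graphs \cite{CZ,CM05} and for monotone penetrable layers \cite{CMT,LR}.

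Transient acoustic-elastic interaction has been analysed on finite time intervals in \cite{BGL,GLZ}.
For the configuration above, Wei, Yang and Zhang \cite{WYZ} proved well-posedness and the convergence
of a time-domain PML method. These works use the Laplace transform in the half-plane $\Rt s>0$, where
the problem is coercive. They do not determine what happens at real frequencies or as $t\to\infty$.
Both questions depend on whether the body and the surface together can trap a wave.

In free space trapping is excluded by Rellich's lemma \cite{Rellich}: an outgoing wave with no energy
flux vanishes outside the scatterer. Above a rough surface, zero flux says only that the propagating
part of the angular spectrum vanishes, and the evanescent part remains. The known uniqueness proofs
remove it by a vertical monotonicity argument, which an obstacle destroys. Absorption has therefore
been assumed in problems containing both an obstacle and a rough surface. Lu and Zhang \cite{LZ}
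showed that the two-dimensional problem of an obstacle under a rough interface is Fredholm, and
obtained uniqueness when the lower medium is lossy or the obstacle has an absorbing coating. Lossy
media are also assumed in \cite{BLLZ,LWZ}.

Rellich-type theorems are available for several other unbounded geometries. They cover perturbed
stratified media \cite{Weder}, sectors of opening larger than $\pi$ \cite{BFHT}, junctions of
stratified media \cite{ABFH} and a flat impedance half-space \cite{Wat}. All of these use separation
of variables far from the perturbation. The positive commutator method \cite{FH,IS} needs instead a
convex escape function compatible with the boundary and the coefficients. To our knowledge, no
Rellich theorem was known for a general rough surface.

In this paper we prove such a theorem (Theorem \ref{thm:rellich}). Its only hypothesis on the rough
structure is the a priori estimate that expresses well-posedness in the absence of the body. We then
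show that the acoustic-elastic problem is solvable at every frequency, with a unique pressure, for
every Lipschitz body (Theorem \ref{thm:wp}). The same proof removes the absorption assumptions of
\cite{LZ}. For the transient problem of \cite{WYZ} we obtain local energy decay for every body and
every time-integrable source (Corollary \ref{cor:decay}). We also show that the Rellich theorem is
false for some sound-hard graphs (Theorem \ref{thm:hard}).

The proof passes from polynomial to exponential decay, as in \cite{FH}, and ends with the analyticity
of a Fourier transform, as in \cite{Weder,BFHT}. Commutators of the Dirichlet-to-Neumann (DtN)
operator with weights were used for rough surfaces by Chandler-Wilde and Elschner \cite{CE}. The
branch point of the DtN symbol restricts their weights to powers $|x|^\varrho$ with $|\varrho|<1$.
The new point here is that, on functions with no propagating part, the singular part of this operator
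is small for \emph{all} weights $|x|^N$, uniformly in $N$.

Section \ref{sec2} formulates the problem and reduces it to a slab. Section \ref{sec3} contains the
weighted estimates and the Rellich theorem. Section \ref{sec4} treats well-posedness, the PML method
and the long-time behavior. The sound-hard example is constructed in Section \ref{sec5}, and Section
\ref{sec6} concludes the paper.

\section{The acoustic-elastic interaction problem}\label{sec2}

In this section we describe the geometry, state the transient and time-harmonic problems, and recall
the estimate for the rough structure without the body.

Points of $\R^d$, $d=2,3$, are written $(x,y)$ with $x\in\R^{d-1}$ and $y\in\R$. We denote by $\hat g$
the unitary Fourier transform in $x$, by $\|\cdot\|$ the $L^2$ norm, and by $\|\cdot\|_*$ the norm of
an antilinear functional. We put $\jb x=(1+|x|^2)^{1/2}$.

The \emph{background} is an open set $D_0$ with a sound speed $c_0$, of one of the following two
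types. Here $h_0$ and $c_\pm$ are positive constants.
\begin{itemize}
\item[(S)] \emph{Sound-soft surface.} We have $\{y>h_0\}\subset D_0\subset\{y>-h_0\}$ and
$c_0\equiv c_+$. If $(x,y)\in D_0$, then $(x,y+t)\in D_0$ for all $t>0$. An example is the region above
the graph of any bounded continuous function.
\item[(P)] \emph{Penetrable interface.} We have $D_0=\R^d$. The function $c_0$ is measurable and
monotone in $y$, and it equals $c_\pm$ for $\pm y>h_0$, with $c_+\ne c_-$. An example is a pair of
homogeneous fluids separated by a bounded graph.
\end{itemize}
The background may be changed arbitrarily in a cylinder $\mathcal B=\{|x|\le R_0,\ |y|\le h_0\}$; we
are free to enlarge $R_0$ and $h_0$. Thus $D$ is an open set with
$D\setminus\mathcal B=D_0\setminus\mathcal B$. The sound speed $c$ is measurable, bounded above and
below by positive constants, and equal to $c_0$ outside $\mathcal B$. This allows sound-soft obstacles,
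overhangs and cavities.

\textbf{Elastic domain.} The body is a bounded Lipschitz domain $\Om$, possibly empty, with
$\ov\Om\subset D\cap\mathcal B$. Its boundary is $\G$, its outward normal is $\n$ and its density is
$\rho_e>0$. We write $\bm\varepsilon(\bm u)=\frac12(\na\bm u+\na\bm u^T)$ and
$\bm\sigma(\bm u)=\lambda(\dive\bm u)\mathbb I+2\mu\bm\varepsilon(\bm u)$, where $\mu>0$ and
$d\lambda+2\mu>0$.

\textbf{Fluid domain.} The fluid has constant density $\rho_0>0$ and fills $\Om^c=D\setminus\ov\Om$,
which is assumed to be connected.

With a source $f$ and zero initial data, the pressure $p$, the fluid velocity $\bm v$ and the elastic
displacement $\bm u$ satisfy the system considered in \cite{WYZ}:
\begin{equation}\label{td}
\begin{cases}
\pa_tp=-\rho_0c^2\dive\bm v+f,\quad \rho_0\pa_t\bm v=-\na p&\text{in }\Om^c,\\
\rho_e\pa_t^2\bm u=\dive\bm\sigma(\bm u)&\text{in }\Om,\\
\n\cdot\bm v=\n\cdot\pa_t\bm u,\quad\bm\sigma(\bm u)\n=-p\n&\text{on }\G,\\
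p=0&\text{on }\pa D.
\end{cases}
\end{equation}

Now let the time dependence be $e^{-i\om t}$ with $\om>0$. For $k>0$ let $\La_k$ be the Fourier
multiplier with symbol
\[
\beta_k(\xi)=\sqrt{|\xi|^2-k^2}\quad(|\xi|\ge k),\qquad
\beta_k(\xi)=-i\sqrt{k^2-|\xi|^2}\quad(|\xi|<k).
\]
It is bounded from $H^{1/2}(\R^{d-1})$ to $H^{-1/2}(\R^{d-1})$, and
\begin{equation}\label{flux}
\Rt\jb{\La_kg,g}\ge0,\qquad
-\I\jb{\La_kg,g}=\int_{|\xi|<k}\sqrt{k^2-|\xi|^2}\,|\hat g|^2d\xi .
\end{equation}
Fix $h>h_0$ and put $\G_\pm=\{y=\pm h\}$, $k_\pm=\om/c_\pm$ and $\La_\pm=\La_{k_\pm}$. In case (S), all
terms with the index $-$ are to be omitted. The radiation condition is the angular spectrum
representation of \cite{CM05},
\begin{equation}\label{asr}
\hat p(\xi,y)=e^{-\beta_{k_\pm}(\xi)(|y|-h)}\hat p(\xi,\pm h),\qquad\pm y>h.
\end{equation}
It yields the transparent boundary condition $\pm\pa_yp=-\La_\pm p$ on $\G_\pm$. Up to a positive
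factor, the integral in \eqref{flux} is the energy flux through $\G_\pm$.

Let $S=\Om^c\cap\{|y|<h\}$, let $V$ be the closure of $C_c^\infty(D)|_S$ in $H^1(S)$, and let
$H=V\times H^1(\Om)^d$. Given $F\in H^*$, the time-harmonic problem is to find $U=(p,\bm u)\in H$ with
\begin{equation}\label{var}
a(U,W)=F(W)\qquad\text{for all }W=(\phi,\bm w)\in H,
\end{equation}
where
\begin{align*}
a(U,W)={}&\int_S\Big(\na p\cdot\na\ov\phi-\frac{\om^2}{c^2}p\ov\phi\Big)
+\sum_\pm\jb{\La_\pm p,\phi}_{\G_\pm}\\
&+\rho_0\om^2\Big[\int_\Om\big(\bm\sigma(\bm u):\bm\varepsilon(\ov{\bm w})
-\rho_e\om^2\bm u\cdot\ov{\bm w}\big)+\int_\G\big(\n\cdot\bm u\,\ov\phi+p\,\n\cdot\ov{\bm w}\big)\Big].
\end{align*}
We write $A_\om U=a(U,\cdot)$. A source in the fluid gives a functional $F$ that depends only on
$\phi$.

The space $\cJ_\om$ of \emph{Jones modes} consists of the $\bm u\in H^1(\Om)^d$ which satisfy, in the
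weak sense,
\[
\dive\bm\sigma(\bm u)+\rho_e\om^2\bm u=\bm 0\ \text{ in }\Om,\qquad
\bm\sigma(\bm u)\n=\bm 0,\quad\n\cdot\bm u=0\ \text{ on }\G .
\]
They are traction-free eigenfunctions of the body. Hence $\cJ_\om$ is finite dimensional, and it is
trivial outside a discrete set of \emph{Jones frequencies}, which depends on the body alone.

For the background, let $S_0=D_0\cap\{|y|<h\}$, let $V_0$ be the closure of $C_c^\infty(D_0)|_{S_0}$ in
$H^1(S_0)$, and set
\begin{equation}\label{b0}
b(p,\phi)=\int_{S_0}\Big(\na p\cdot\na\ov\phi-\frac{\om^2}{c_0^2}p\ov\phi\Big)
+\sum_\pm\jb{\La_\pm p,\phi}_{\G_\pm}.
\end{equation}

\begin{lemma}\label{lem:bg}
In cases {\rm(S)} and {\rm(P)}, for every $\om>0$ there is a constant $C_0$ such that
\begin{equation}\label{apriori}
\|p\|_{H^1(S_0)}\le C_0\|b(p,\cdot)\|_*\qquad\text{for all }p\in V_0 .
\end{equation}
\end{lemma}

Case (S) is \cite[Theorem 4.1]{CM05}. Case (P) follows by the method of \cite{CM05,CMT,LR}. For
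completeness it is proved in Appendix \ref{app}.

\section{The Rellich theorem}\label{sec3}

By \eqref{flux}, a wave radiates no energy exactly when its traces have a \emph{spectral gap}, that is,
when they belong to the spaces
\[
\cG_k=\{g\in L^2(\R^{d-1}):\ \hat g=0\text{ a.e.\ in }|\xi|<k\}
\]
with $k=k_\pm$. We shall show that such traces decay exponentially, which forces them to vanish. This
section is valid for every $d\ge2$.

\subsection{Weighted estimates for functions with a spectral gap}

The following estimate is the basis of the paper. What matters is that its constant does not depend on
$N$.

\begin{lemma}\label{lem:key}
Let $N\ge2$ be an integer and $0<\tau\le k^2$. Let $g\in\cG_k$ with $|x|^Ng\in L^2$, and define
$g_\tau\in\cG_k$ by $\hat g_\tau=\hat g/(|\xi|^2-k^2+\tau)$. Then
\begin{equation}\label{key}
\tau\,\big\||x|^Ng_\tau\big\|\le5\,\big\||x|^Ng\big\| .
\end{equation}
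\end{lemma}

\begin{proof}
The function $\hat g$ lies in $H^N(\R^{d-1})$ and vanishes for $|\xi|<k$. By dilation, truncation and
mollification it is a limit in $H^N$ of functions in $C_c^\infty(\{|\xi|>k\})$. The multiplier
$(|\xi|^2-k^2+\tau)^{-1}$ has bounded derivatives on $|\xi|\ge k$, so it suffices to consider such
functions.

We have $\||x|^Ng\|^2=((-\Delta_\xi)^N\hat g,\hat g)$, and both $\Delta_\xi$ and the multiplier
preserve the decomposition into spherical harmonics. We may therefore assume that
$\hat g=r^{(3-d)/2}\psi(r)Y(\xi/r)$, where $r=|\xi|$ and $Y$ is a normalized spherical harmonic of
degree $\ell$. (For $d=2$, $Y$ is even or odd and $\ell=0$ or $1$.) Then $-\Delta_\xi$ acts on
$\psi\in L^2(r\,dr)$ as
\[
L_\nu=-\pa_r^2-r^{-1}\pa_r+\nu^2r^{-2},\qquad\nu=|\ell+(d-3)/2|\ge0 .
\]
Put $T_\nu=\pa_r+\nu/r$. On $C_c^\infty(0,\infty)$ we have, for every real $\nu$, the classical
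factorizations $T_\nu^*T_\nu=L_\nu$ and $T_\nu T_\nu^*=L_{\nu-1}$. Hence
$L_\nu^N=T_\nu^*L_{\nu-1}^{N-1}T_\nu$. In the variable $t=r^2$ we have
$T_\nu=2r^{1-\nu}\pa_t\,r^\nu$, so that $T_{\nu-N+1}\cdots T_\nu=2^Nr^{N-\nu}\pa_t^N\,r^\nu$. It follows
that
\begin{equation}\label{sonine}
\big\||x|^Ng\big\|^2=2^{2N-1}\int_{k^2}^\infty|G^{(N)}(t)|^2\,t^{N-\nu}dt,\qquad
G(t)=t^{\nu/2}\psi(\sqrt t).
\end{equation}

Let $G_\tau$ correspond in the same way to $g_\tau$. Put $s=t-k^2+\tau$ and
$\varphi=G_\tau^{(N-1)}$. Then $G=sG_\tau$, and so $G^{(N)}=s\varphi'+N\varphi$. On the support of
$\varphi$ we have $\tau\le s\le t$. Let $\|\cdot\|_\circ$ be the norm of $L^2(t^{N-\nu}dt)$. Integration
by parts gives
\[
\Rt\int G^{(N)}\ov\varphi\,t^{N-\nu}dt
=\int\Big(N-\frac12-\frac{(N-\nu)s}{2t}\Big)|\varphi|^2t^{N-\nu}dt
\ge\frac{N-1}2\|\varphi\|_\circ^2\ge\frac N4\|\varphi\|_\circ^2 .
\]
Thus $N\|\varphi\|_\circ\le4\|G^{(N)}\|_\circ$, and
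$\tau\|\varphi'\|_\circ\le\|s\varphi'\|_\circ\le5\|G^{(N)}\|_\circ$. By \eqref{sonine} this is
\eqref{key}.
\end{proof}

We use this lemma to split off the branch point of the DtN symbol.

\begin{lemma}\label{lem:split}
For each $0<\delta\le k^2$ we can write $\La_k=\La^{\rm s}+\La^{\rm r}$, where the two Fourier
multipliers have the following properties.

$(i)$ $\|\La^{\rm s}g\|\le2\sqrt\delta\,\|g\|$ for all $g\in L^2$. Moreover,
\begin{equation}\label{sing}
\big\||x|^N\La^{\rm s}g\big\|\le4\sqrt\delta\,\big\||x|^Ng\big\|\qquad
\text{for all }g\in\cG_k\text{ and }N\ge2 .
\end{equation}

$(ii)$ The symbol $\beta^{\rm r}$ of $\La^{\rm r}$ is smooth, with
$|\pa^\alpha\beta^{\rm r}|\le C_{\alpha,\delta}\jb\xi^{1-|\alpha|}$. There is $K=K(k,\delta)\ge1$ such
that
\begin{equation}\label{reg}
|(\theta\cdot\na)^j\beta^{\rm r}(\xi)|\le K^jj!\qquad\text{for }|\xi|\ge k,\ |\theta|=1,\ j\ge1 .
\end{equation}
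\end{lemma}

\begin{proof}
Put $z=|\xi|^2-k^2$. For $z\ge0$ we have $\sqrt z=m_0(z)+m_1(z)$, where
\[
m_0(z)=\frac1\pi\int_0^\delta\frac z{z+\tau}\frac{d\tau}{\sqrt\tau},\qquad
m_1(z)=\frac1\pi\int_\delta^\infty\frac z{z+\tau}\frac{d\tau}{\sqrt\tau}.
\]
The function $m_1$ is holomorphic for $\Rt z>-\delta$. Choose a smooth $0\le\chi\le1$ with $\chi(z)=1$
for $z\ge-\delta/8$ and $\chi(z)=0$ for $z\le-\delta/4$. Define
$\beta^{\rm r}=\chi m_1+(1-\chi)\beta_k$ and $\beta^{\rm s}=\beta_k-\beta^{\rm r}$.

For $z\ge0$ we have $\beta^{\rm s}=m_0\in[0,\sqrt\delta]$. For $-\delta/4\le z\le0$ both $|m_1|$ and
$|\beta_k|$ are at most $\sqrt\delta$. Hence $|\beta^{\rm s}|\le2\sqrt\delta$ everywhere. If
$g\in\cG_k$, then
\[
\La^{\rm s}g=\frac1\pi\int_0^\delta(g-\tau g_\tau)\frac{d\tau}{\sqrt\tau},
\]
and Lemma \ref{lem:key} gives \eqref{sing} with the constant $12/\pi<4$.

For $\Rt z\ge-\delta/2$ and $\tau\ge\delta$ we have $|z+\tau|\ge(|z|+\tau)/5$. Differentiating under
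the integral gives $|m_1^{(j)}(z)|\le C_{j,\delta}(1+|z|)^{1/2-j}$ there, which proves the symbol
bounds. Next, for a sufficiently small $r_0>0$, all real $|\xi|\ge k$ and all complex $\zeta$ with
$|\zeta-\xi|\le r_0$, the number $z=\zeta\cdot\zeta-k^2$ satisfies $\Rt z\ge-\delta/2$ and
$\jb\xi^2\le C(1+|z|)$. So the gradient of $m_1(\zeta\cdot\zeta-k^2)$ is bounded on this complex
neighborhood of $\{|\xi|\ge k\}$. Cauchy's estimates give \eqref{reg}.
\end{proof}

We need commutator estimates for two families of weights. Bounded weights will show that all moments
are finite, and polynomial weights will control their growth. We write
$[\La,w]g=\La(wg)-w\La g$. For functions of $(\theta,x)$ we denote by $\|\cdot\|_{\rm av}$ the norm of
$L^2(\mathbb S^{d-2}\times\R^{d-1})$. Note that
\begin{equation}\label{av}
\|(\theta\cdot x)^Ng\|_{\rm av}=\gamma_N\big\||x|^Ng\big\|,\qquad
\gamma_N^2=\int_{\mathbb S^{d-2}}\theta_1^{2N}d\theta\ge C^{-1}4^{-N}.
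\end{equation}

\begin{lemma}\label{lem:comm}
Let $g\in\cG_k$, $N\ge2$ and $0<\delta\le k^2$.

$(i)$ If $w=\jb{\eta x}^N\jb{\kappa x}^{-N}$ with $0<\kappa<\eta\le1$, then
\[
\|[\La_k,w]g\|\le\big(C_N\sqrt\delta+C_{N,\delta}\,\eta\big)\|wg\|,
\]
where the constants are independent of $\eta$, $\kappa$ and $g$.

$(ii)$ If $|x|^Ng\in L^2$, then, with $K$ as in \eqref{reg},
\[
\|[\La_k,(\theta\cdot x)^N]g\|_{\rm av}\le6\sqrt\delta\,\|(\theta\cdot x)^Ng\|_{\rm av}
+\sum_{j=1}^N\frac{N!}{(N-j)!}K^j\|(\theta\cdot x)^{N-j}g\|_{\rm av}.
\]
\end{lemma}

\begin{proof}
(i) For $|\alpha|\le2$ we have $|\pa^\alpha w|\le C_N\eta^{|\alpha|}w$. Also
$w(x)\le2^N\jb{x-x'}^{2N}w(x')$. Hence
\[
w(x)-w(x')=(x-x')\cdot\na w(x')+\sum_{|\alpha|=2}(x-x')^\alpha R_\alpha(x,x'),\qquad
|R_\alpha|\le C_N\eta^2\jb{x-x'}^{2N}w(x').
\]
Let $\mathcal K$ be the convolution kernel of $\La^{\rm r}$. Each $x_j\mathcal K$ has a bounded Fourier
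transform. For $|\alpha|=2$, $x^\alpha\mathcal K$ is the kernel of a symbol of order $-1$, so
$\jb x^{2N}x^\alpha\mathcal K\in L^1$. Plancherel's theorem and Young's inequality now give
$\|[\La^{\rm r},w]g\|\le C_{N,\delta}\eta\|wg\|$, first for $g\in C_c^\infty$ and then for all
$g\in L^2$.

Since $\|\La^{\rm s}(wg)\|\le2\sqrt\delta\|wg\|$, it remains to bound $w\La^{\rm s}g$. Let $E$ be an
extension operator from the ball $\{|\xi|<k\}$ to $\R^{d-1}$ which is bounded on both $L^2$ and $H^N$
\cite[Chapter VI, Theorem 5]{Stein}. Define $\Pi$ by
$\widehat{\Pi\psi}=\hat\psi-E(\hat\psi|_{|\xi|<k})$. Then $\Pi$ is a bounded projection of $L^2$ onto
$\cG_k$, and $\||x|^N\Pi\psi\|\le C_N(\|\psi\|+\||x|^N\psi\|)$. By Lemma \ref{lem:split}(i),
\[
\|\La^{\rm s}\Pi\psi\|\le C_N\sqrt\delta\,\|\psi\|,\qquad
\|\jb{\eta x}^N\La^{\rm s}\Pi\psi\|\le C_N\sqrt\delta\,\|\jb{\eta x}^N\psi\| .
\]
Write $g=g'+g''$, where $g'$ is the restriction of $g$ to $|x|\le1/\kappa$. We have
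$w\le\min\{\jb{\eta x}^N,(\eta/\kappa)^N\}$. Moreover, $\jb{\eta x}^N\le2^{N/2}w$ for $|x|\le1/\kappa$,
and $(\eta/\kappa)^N\le2^{N/2}w$ for $|x|>1/\kappa$. As $g=\Pi g'+\Pi g''$, we obtain
\[
\|w\La^{\rm s}g\|\le\|\jb{\eta x}^N\La^{\rm s}\Pi g'\|+(\eta/\kappa)^N\|\La^{\rm s}\Pi g''\|
\le C_N\sqrt\delta\,\|wg\| .
\]

(ii) By Lemma \ref{lem:split}(i) and \eqref{av}, the contribution of $\La^{\rm s}$ is at most
$(2+4)\sqrt\delta\,\|(\theta\cdot x)^Ng\|_{\rm av}$. By Leibniz's rule, the Fourier transform of
$[\La^{\rm r},(\theta\cdot x)^N]g$ is
\[
-\sum_{j=1}^N\binom Nj\big((i\theta\cdot\na)^j\beta^{\rm r}\big)\,(i\theta\cdot\na)^{N-j}\hat g .
\]
Every derivative of $\hat g$ vanishes for $|\xi|<k$, so \eqref{reg} applies to each term.
\end{proof}

\subsection{Vanishing of non-radiating waves}

The next statement does not refer to any particular boundary value problem. For a function $e\ge0$ we
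write $\|w\|_e^2=\int|w|^2e\,dx$.

\begin{proposition}\label{prop}
Let $0\le e\in L^1(\R^{d-1})$, and let $g_j\in\cG_{k_j}$ satisfy $|g_j|^2\le e$ for $j=1,\dots,J$.
Suppose that there are constants $C_1$ and $R\ge1$ such that
\begin{equation}\label{hyp}
\|w\|_e\le C_1\Big(\|\na w\|_e+\|w\|_{C^1(|x|\le R)}+\sum_{j=1}^J\|[\La_{k_j},w]g_j\|\Big)
\end{equation}
for every real $w\in C^\infty(\R^{d-1})$ for which both sides are finite. Then $g_1=\dots=g_J=0$.
\end{proposition}

\begin{proof}
Fix $N\ge2$ and take the bounded weight $w$ of Lemma \ref{lem:comm}(i). Since $\|wg_j\|\le\|w\|_e$,
inequality \eqref{hyp} gives
\[
\|w\|_e\le C_N+\big(C_N\sqrt\delta+C_{N,\delta}\,\eta\big)\|w\|_e .
\]
Choose first $\delta$ and then $\eta$ so that the bracket is at most $1/2$. Letting $\kappa\to0$ shows
that $\|\jb{\eta x}^N\|_e<\infty$. Thus all the numbers
\[
M_N=\gamma_N\big\||x|^N\big\|_e
=\Big(\int_{\mathbb S^{d-2}}\|(\theta\cdot x)^N\|_e^2\,d\theta\Big)^{1/2},\qquad N\ge0,
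\]
are finite.

Now fix $\delta\le\min_jk_j^2$ with $6JC_1\sqrt\delta\le1/2$, independently of $N$. Apply \eqref{hyp}
to $w=(\theta\cdot x)^N$ and take the $L^2$ norm in $\theta$. By Lemma \ref{lem:comm}(ii), there are
constants $C$ and $K\ge1$, independent of $N$, such that
\[
M_N\le\frac12M_N+C\Big(NM_{N-1}+(N+1)R^N+\sum_{j=1}^N\frac{N!}{(N-j)!}K^jM_{N-j}\Big),\qquad N\ge2 .
\]
With a larger constant $C$, the numbers $a_N=M_N/N!$ therefore satisfy
\[
a_N\le C\Big(1+\sum_{j=1}^NK^ja_{N-j}\Big),\qquad N\ge2 .
\]
Choose $B>K$ so large that $C\big(B^{-1}+\sum_{j\ge1}(K/B)^j\big)\le1$. By induction,
$a_N\le\max\{1,a_0,a_1\}B^N$. In view of \eqref{av}, $\||x|^Ng_j\|\le C(2B)^NN!$ for all $N$. Hence
$\exp(|x|/(4B))g_j\in L^2$, and $\hat g_j$ is real analytic on $\R^{d-1}$. It vanishes on a ball, so it
vanishes identically.
\end{proof}

We state the Rellich theorem for structures more general than (S) and (P). Let $D_0$ be any open set
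which contains $\{y>h_0\}$ and which either lies in $\{y>-h_0\}$ or contains $\{y<-h_0\}$. In the first
case the index $-$ is omitted. Let $S_0=D_0\cap\{|y|<h\}$. Let $V_0$ be any closed subspace of
$H^1(S_0)$ which is invariant under multiplication by $C_c^\infty$ functions of $x$; this allows
Dirichlet, Neumann and mixed conditions. Finally, let
\begin{equation}\label{bgen}
b(p,\phi)=\int_{S_0}\big(\mathbb A\na p\cdot\na\ov\phi-qp\ov\phi\big)
+\sum_\pm\alpha_\pm\jb{\La_{k_\pm}p,\phi}_{\G_\pm},
\end{equation}
where the matrix $\mathbb A$ and the function $q$ are bounded and measurable, and
$\alpha_\pm,k_\pm>0$.

\begin{theorem}[Rellich theorem]\label{thm:rellich}
Assume that the form \eqref{bgen} satisfies the a priori estimate \eqref{apriori}. Let $p\in V_0$ have
the following two properties.

$(i)$ It is an outgoing solution outside a bounded set: for some $R>0$, $b(p,\phi)=0$ for all
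$\phi\in V_0$ which vanish for $|x|<R$.

$(ii)$ It radiates no energy: $\I\jb{\La_{k_\pm}p,p}_{\G_\pm}=0$.

\noindent
Then $p=0$ on $\G_\pm$, and so its extension \eqref{asr} vanishes in the half-spaces $\pm y>h$.
\end{theorem}

\begin{proof}
Let $g_\pm=p|_{\G_\pm}$. By (ii) and \eqref{flux}, $g_\pm\in\cG_{k_\pm}$. Put
\[
e(x)=C\int_{\{y:\,(x,y)\in S_0\}}\big(|p|^2+|\na p|^2\big)dy .
\]
By the trace inequality on the segments $h_0<\pm y<h$, we may choose $C\ge1$ so that
$|g_\pm|^2\le e$. We verify \eqref{hyp}.

Let $w$ be a weight for which both sides of \eqref{hyp} are finite. Truncation in $x$ shows that
$wp\in V_0$, and that the elements of bounded support are dense in $V_0$. For such an element $\phi$,
\begin{align*}
b(wp,\phi)={}&b(p,w\phi)
+\int_{S_0}\big(p\,\mathbb A\na w\cdot\na\ov\phi-\ov\phi\,\mathbb A\na p\cdot\na w\big)\\
&+\sum_\pm\alpha_\pm\jb{[\La_{k_\pm},w]g_\pm,\phi}_{\G_\pm}.
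\end{align*}
Take $\zeta\in C_c^\infty(\{|x|<R+1\})$ with $\zeta=1$ for $|x|\le R$. By (i),
$b(p,w\phi)=b(p,\zeta w\phi)$. It follows that
\[
\|b(wp,\cdot)\|_*\le C\Big(\|w\|_{C^1(|x|\le R+1)}+\|\na w\|_e
+\sum_\pm\|[\La_{k_\pm},w]g_\pm\|\Big),
\]
where $C$ depends on $p$ but not on $w$. Also $\|w\|_e\le C(\|wp\|_{H^1(S_0)}+\|\na w\|_e)$. Applying
\eqref{apriori} to $wp$ gives \eqref{hyp}, with $R+1$ in place of $R$. Proposition \ref{prop} now shows
that $g_\pm=0$.
\end{proof}

\section{Well-posedness and long-time behavior}\label{sec4}

We return to the setting of Section \ref{sec2}, with a background of type (S) or (P).

\subsection{The time-harmonic problem and its PML approximation}

Choose a real $\chi\in C_c^\infty(\{|y|<h\})$ equal to $1$ near $\mathcal B$. Multiplication by $1-\chi$
maps $V$ into $V_0$ and $V_0$ into $V$, and it does not change the traces on $\G_\pm$. For
$U=(p,\bm u)\in H$ and $\phi\in V_0$, one integration by parts gives
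\begin{equation}\label{cut}
b((1-\chi)p,\phi)=a\big(U,((1-\chi)\phi,\bm0)\big)
-\int_Sp\,\big(2\na\chi\cdot\na\ov\phi+\ov\phi\,\Delta\chi\big).
\end{equation}

\begin{theorem}\label{thm:wp}
For every $\om>0$, the operator $A_\om:H\to H^*$ is Fredholm of index zero, and its kernel is
$\{0\}\times\cJ_\om$. Problem \eqref{var} is solvable if and only if $F$ vanishes on
$\{0\}\times\cJ_\om$. In that case $p$ is unique, $\bm u$ is unique up to a Jones mode, and the solution
with $\bm u$ orthogonal to $\cJ_\om$ in $L^2(\Om)^d$ satisfies $\|U\|_H\le C\|F\|_*$.

In particular, \eqref{var} is solvable at every frequency for every source in the fluid, and $A_\om$ is
an isomorphism unless $\om$ is a Jones frequency.
\end{theorem}

\begin{proof}
Let $A_\om U=0$. Apart from the DtN terms, $a(U,U)$ is real. By \eqref{flux}, each of the numbers
$\I\jb{\La_\pm p,p}_{\G_\pm}$ is therefore zero. By \eqref{cut}, $(1-\chi)p$ satisfies the hypotheses of
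Theorem \ref{thm:rellich}, and Lemma \ref{lem:bg} supplies \eqref{apriori}. Hence $p=0$ on $\G_\pm$.

The extension of $p$ by zero to $|y|>h$ then solves $\Delta p+\om^2c^{-2}p=0$ in the connected set
$\Om^c$ and vanishes on an open subset. Unique continuation for the Laplacian with a bounded potential
\cite[Theorem 17.2.6]{Hor} gives $p=0$. Testing with $(\phi,\bm0)$ now shows that $\n\cdot\bm u=0$ on
$\G$, and testing with $(0,\bm w)$ shows that $\bm u\in\cJ_\om$. Conversely, $\{0\}\times\cJ_\om$
clearly lies in the kernel.

Korn's inequality, the trace inequality on $\G$ and \eqref{flux} give a G{\aa}rding inequality for $a$,
and hence
\[
\|U\|_H\le C\big(\|A_\om U\|_*+\|p\|_{L^2(S)}+\|\bm u\|_{L^2(\Om)}\big).
\]
We bound $(1-\chi)p$ by \eqref{apriori} and \eqref{cut}, and obtain
\[
\|U\|_H\le C\big(\|A_\om U\|_*+\|p\|_{L^2(S\cap\,\supp\chi)}+\|\bm u\|_{L^2(\Om)}\big).
\]
The last two norms are compact with respect to $\|U\|_H$. Indeed, $\G$ is Lipschitz, and elements of
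$V$ may be extended by zero across $\pa D$. Thus $A_\om$ has closed range and is bounded below on any
closed complement of its kernel.

Since $\beta_k$ is even, $a(U,W)=a(\ov W,\ov U)$. As $\cJ_\om$ is invariant under conjugation, the
adjoint operator also has kernel $\{0\}\times\cJ_\om$. The remaining assertions follow from the closed
range theorem.
\end{proof}

\begin{remark}
The same proof applies to a sound-hard or mixed Lipschitz obstacle, and to one with a bounded impedance
$\vartheta\ge0$. One deletes $\bm u$, imposes any Dirichlet condition in $V$, and adds
$-i\int_\G\vartheta p\ov\phi$ to the form. The problem is then well posed at \emph{every} frequency. In
case (P) with $d=2$, this settles the non-absorbing, uncoated case left open in \cite{LZ}.
\end{remark}

Now place a PML of thickness $L$ beyond $\G_\pm$, with stretching factor $1+i\sigma(y)/\om$,
$\sigma\ge0$, and a Dirichlet condition at its end. Let $\Sigma$ be the integral of $\sigma$ across the
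layer, and put $\widetilde L=L+i\Sigma/\om$. As in \cite{CM09,WYZ}, eliminating the layer replaces each
symbol $\beta=\beta_{k_\pm}$ in \eqref{var} by $\beta\coth(\beta\widetilde L)$. The next result extends
the convergence theorem of Chandler-Wilde and Monk \cite{CM09} to surfaces with obstacles.

\begin{corollary}
Let $\om$ not be a Jones frequency. If $\ell=\min\{L,\Sigma/\om\}$ is large enough, then the PML problem
has a unique solution $U_{pml}\in H$, and $\|U-U_{pml}\|_H\le C\ell^{-1}\|F\|_*$.
\end{corollary}

\begin{proof}
Both for $\beta>0$ and for $\beta=-i|\beta|$ we have $\Rt(\beta\widetilde L)\ge|\beta|\ell$. Hence
\[
|\beta\coth(\beta\widetilde L)-\beta|\le\frac{2|\beta|}{e^{2|\beta|\ell}-1}\le\frac1\ell .
\]
The PML operator thus differs from the isomorphism $A_\om$ by $O(\ell^{-1})$ in norm, and a Neumann
series finishes the proof.
\end{proof}

\subsection{Local energy decay for the transient problem}

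Let $\rho=\rho_0$ in $\Om^c$ and $\rho=\rho_e$ in $\Om$, and let $\cH=L^2(D,\rho\,dx\,dy)^d$. By Korn's
inequality, the form
\[
\int_{\Om^c}\rho_0c^2|\dive\bm X|^2+\int_\Om\bm\sigma(\bm X):\bm\varepsilon(\ov{\bm X}),\qquad
\bm X\in\cQ=\{\bm X\in H(\dive;D):\ \bm X|_\Om\in H^1(\Om)^d\},
\]
is closed. It defines a self-adjoint operator $\cL\ge0$ in $\cH$. Set
\begin{equation}\label{dict}
p=-\rho_0c^2\dive\bm X\ \text{ in }\Om^c,\qquad\bm u=\bm X|_\Om .
\end{equation}
If $\bm X$ is in the domain of $\cL$, then $\na p=\rho_0\cL\bm X$ in $\Om^c$ and
$\bm\sigma(\bm u)\n=-p\n$ on $\G$. Also $p=0$ on $\pa D$ in the $H_0^1$ sense, because the adjoint of the
maximal divergence is minus the gradient on $H^1_0(D)$. With $\bm v=\pa_t\bm X$, the equation
$\pa_t^2\bm X+\cL\bm X=\bm0$ is therefore \eqref{td} with $f=0$. Its total energy is conserved. The energy
in a ball $B_r\supset\ov\Om$ is
\[
E_r(t)=\int_{\Om^c\cap B_r}\Big(\rho_0|\bm v|^2+\frac{|p|^2}{\rho_0c^2}\Big)
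+\int_\Om\Big(\rho_e|\pa_t\bm u|^2+\bm\sigma(\bm u):\bm\varepsilon(\ov{\bm u})\Big).
\]
We regard Jones modes as elements of $\cQ$ by extending them by zero.

\begin{theorem}\label{thm:spec}
$(i)$ The eigenspace of $\cL$ for $\om^2>0$ is $\cJ_\om$, and $\cL$ has no singular continuous spectrum.

$(ii)$ Let $\pa_t^2\bm X+\cL\bm X=\bm0$. Suppose that $\bm X(0)\in\cQ$ and $\pa_t\bm X(0)\in\cH$ are
orthogonal to all Jones modes, and that $\pa_t\bm X(0)$ is orthogonal to $\ker\cL$. Then $E_r(t)\to0$ as
$t\to\infty$, for every $r$.
\end{theorem}

\begin{proof}
Let $\cL\bm X=\om^2\bm X$ with $\om>0$. Then $p\in H^1(\Om^c)$. For $\pm y>h_0$, $\hat p(\xi,\cdot)$ is a
square integrable solution of $\pa_y^2\hat p=(|\xi|^2-k_\pm^2)\hat p$. It therefore vanishes for
$|\xi|<k_\pm$ and decays exponentially for $|\xi|>k_\pm$, so \eqref{asr} holds. Thus
$A_\om(p,\bm u)=0$. By Theorem \ref{thm:wp}, $p=0$ and $\bm u\in\cJ_\om$. In the fluid,
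$\bm X=(\rho_0\om^2)^{-1}\na p=\bm0$. Conversely, every Jones mode is an eigenfunction.

Next let $\bm F\in\cH$ have bounded support, and fix $r$. Enlarge $\mathcal B$ so that it contains
$\supp\bm F$ and $B_r$. For $\Rt\om>0$ and $\I\om>0$, let $\bm X=(\cL-\om^2)^{-1}\bm F$. Then
$\bm X=\om^{-2}(\rho_0^{-1}\na p-\bm F)$ in $\Om^c$, and Green's formula gives
\[
a\big((p,\bm u),(\phi,\bm w)\big)=\rho_0\int_S\bm F\cdot\na\ov\phi
+\rho_0\rho_e\om^2\int_\Om\bm F\cdot\ov{\bm w}.
\]
Here the DtN symbols are the square roots of $|\xi|^2-\om^2/c_\pm^2$ with positive real part. They depend
continuously on $\om$ up to the real axis, uniformly in $\xi$. Hence $A_\om$ is norm continuous there. By
Theorem \ref{thm:wp}, so is $A_\om^{-1}$ near every $\om>0$ which is not a Jones frequency.

Let $I$ be the set of the squares of these $\om$. Let $\cQ_r$ be the space of fields on $D\cap B_r$ with
norm $\|\bm X\|+\|\dive\bm X\|+\|\bm X\|_{H^1(\Om)}$. We have shown that $(\cL-z)^{-1}\bm F$ extends
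continuously to $I$ from $\I z>0$, with values in $\cQ_r$. By complex conjugation, the same holds from
$\I z<0$. Stone's formula gives a continuous function $\Theta:I\to\cQ_r$ with
\begin{equation}\label{stone}
\psi(\cL)\bm F=\int_I\psi(z)\Theta(z)\,dz\quad\text{on }D\cap B_r,\qquad\psi\in C_c(I).
\end{equation}
Taking $B_r\supset\supp\bm F$, we see that the spectral measure of $\bm F$ is absolutely continuous on
$I$. Such $\bm F$ are dense in $\cH$, and $[0,\infty)\setminus I$ is countable. This proves (i).

For (ii), the component of $\bm X(0)$ in $\ker\cL$ is stationary and has no energy, so we may discard
it. The data then lie in the spectral subspace of $I$. They can be approximated in $\cQ\times\cH$ by data
of the form $\psi(\cL)\bm F$ as in \eqref{stone}. For such data, $\bm X(t)$ and $\pa_t\bm X(t)$ are sums of
integrals $\int e^{\pm it\sqrt z}\,\widetilde\psi(z)\Theta(z)\,dz$ with $\widetilde\psi\in C_c(I)$. These
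tend to zero in $\cQ_r$ by the Riemann--Lebesgue lemma. Conservation of energy makes the approximation
uniform in $t$, which proves (ii).
\end{proof}

A source in the fluid excites no Jones mode, so the next result needs no assumption on the shape of the
body.

\begin{corollary}\label{cor:decay}
For every $f\in L^1(0,\infty;L^2(\Om^c))$, the finite energy solution of \eqref{td} with zero initial data
satisfies $E_r(t)\to0$ as $t\to\infty$, for every $r$.
\end{corollary}

\begin{proof}
By Duhamel's formula and dominated convergence, it suffices to treat a free wave whose only nonzero
initial datum is a pressure in $L^2(\Om^c)$. The set $\Om^c$ is connected and has infinite measure, so
$\dive C_c^\infty(\Om^c)^d$ is dense in $L^2(\Om^c)$. By \eqref{dict}, the wave is a limit in energy of
waves with $\bm X(0)\in C_c^\infty(\Om^c)^d$ and $\pa_t\bm X(0)=\bm0$. These satisfy the hypotheses of
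Theorem \ref{thm:spec}(ii).
\end{proof}

\section{A sound-hard surface with a trapped mode}\label{sec5}

In this section we show that hypothesis \eqref{apriori} cannot be omitted from Theorem
\ref{thm:rellich}, even for a graph of class $C^2$ with no obstacle. Sound-hard gratings are known to
carry guided waves \cite{BS}, but these are not square integrable. We modulate such a wave slowly, and
then take the surface to be a chain of gradient lines of the modulated wave.

\begin{theorem}\label{thm:hard}
Let $d=2$ and $k>0$. There is a function $\mathsf f\in C^2(\R)$, bounded together with its first two
derivatives, for which the problem
\[
\Delta p+k^2p=0\ \text{ in }\{y>\mathsf f(x)\},\qquad\pa_{\n}p=0\ \text{ on }\{y=\mathsf f(x)\}
\]
has a nonzero solution $p\in H^1(\{y>\mathsf f(x)\})$.
\end{theorem}

\begin{proof}
By scaling we may take $k^2=1-\gamma^2$, where $\gamma^2=8/99$. Then $9-k^2=(10\gamma)^2$, so
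\[
p_0=e^{-\gamma y}\cos x-\tfrac1{10}e^{-10\gamma y}\cos3x
\]
solves the Helmholtz equation. Its derivatives are
\begin{equation}\label{grad}
\begin{aligned}
\pa_xp_0&=-\sin x\,\big[e^{-\gamma y}-\tfrac3{10}e^{-10\gamma y}(3-4\sin^2x)\big],\\
\pa_yp_0&=-\gamma\cos x\,\big[e^{-\gamma y}-e^{-10\gamma y}(1-4\sin^2x)\big].
\end{aligned}
\end{equation}
The origin is a critical point with Hessian $\mathsf H=\operatorname{diag}(-\frac1{10},-\frac8{11})$.
Choose a closed disc $O$ about the origin, of radius $r<1$, on which $e^{-9\gamma y}<10/9$ and the Hessian
of $p_0$ is within $1/40$ of $\mathsf H$ in each entry.

\emph{Step 1: a gradient line of $p_0$.} Consider the orbit of $(\dot x,\dot y)=\na p_0$ through a point
$(x_1,y_1)\in O$ with $x_1,y_1>0$. Since $p_0$ is strictly concave on $O$, the forward orbit stays in $O$
and tends to the origin. By \eqref{grad}, it has $x>0$ and $\dot x<0$, and
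\[
\dot x=-\big(\tfrac1{10}+o(1)\big)x,\qquad\dot y=-\big(\tfrac8{11}+o(1)\big)y+O(x^2).
\]
Hence $y/x\to0$ and $\dot y/\dot x\to0$. In the region $x_1\le x\le\pi/2$, $y\ge0$, \eqref{grad} gives
$\dot x<0$ and $0\le\dot y/\dot x\le40\gamma/\sin x_1$. So the backward orbit reaches a point
$(\pi/2,y_0)$ with $y_0>0$. Starting from this point, there is a time $T$ such that $\dot x<0$ on $[0,T]$,
and at time $T$ the orbit satisfies $|(x,y)|<r/4$ and $|\dot y/\dot x|<1$.

\emph{Step 2: stability of this line.} Let $P$ be a smooth real function which is sufficiently close to
$p_0$ in $C^3(Z)$, where $Z=[-1,2]\times[-1,y_0+1]$. By continuous dependence, the orbit of $\na P$ from
$(\pi/2,y_0)$ has the properties stated at the end of Step 1. On $O$ the Hessian of $P$ is within $1/20$
of $\mathsf H$ in each entry, and so is negative definite. Thus $P$ has a unique critical point $z_P$ in
$O$, and $|z_P|<r/4$. The distance to $z_P$ decreases along orbits in $O$. Hence our orbit stays in $O$
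for $t\ge T$ and tends to $z_P$.

The slope $m=\dot y/\dot x$ satisfies
\[
\dot m=P_{xy}(1-m^2)+(P_{yy}-P_{xx})m .
\]
In $O$ the right-hand side is negative at $m=1$ and positive at $m=-1$, and its $m$-derivative is less
than $-2/5$ on $[-1,1]$. Therefore $|m|\le1$ and $\dot x<0$ for all $t\ge T$. Moreover, $m$ tends to the
unique zero in $[-1,1]$ of the right-hand side evaluated at $z_P$. The orbit is thus a graph
$y=\mathsf f(x)$. Differentiating once more along it gives
\[
\frac d{dt}\mathsf f''=(P_{yy}-2P_{xx}-3P_{xy}m)\,\mathsf f''+\Phi,
\]
where $\Phi$ is a polynomial in $m$ and the third derivatives of $P$. In $O$ the coefficient of
$\mathsf f''$ is less than $-1/5$. Hence $\mathsf f''$ converges, and its limit depends only on the
derivatives of $P$ at $z_P$. The bounds on $\mathsf f$, $\mathsf f'$ and $\mathsf f''$ along the whole arc
are uniform in $P$.

\emph{Step 3: modulation.} Let
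\[
\varphi(x)=\frac{x-\sin x}{x^3}=\frac12\int_0^1(1-s)^2\cos(sx)\,ds .
\]
Then $\hat\varphi$ is bounded and supported in $[-1,1]$, $\varphi$ is comparable to $\jb x^{-2}$, and
$|\varphi'|\le C\varphi$. For small $\delta>0$ put $g(x)=\varphi(\delta x)p_0(x,0)$, and define $p$ by
$\hat p(\xi,y)=e^{-y\beta_k(\xi)}\hat g(\xi)$. The support of $\hat g$ lies within $\delta$ of
$\{\pm1,\pm3\}$, where $\beta_k$ is real and positive. So $p$ is a nonzero, smooth, real solution of the
Helmholtz equation in $\R^2$, and $p\in H^1(\{y>-1\})$.

Take $\zeta\in C_c^\infty(\{|\xi|>k\})$ equal to $1$ near $\{\pm1,\pm3\}$. Let $\mathcal K_y$ be the
Schwartz kernel of the multiplier $\zeta e^{-y\beta_k}$. Then $p=\mathcal K_y*g$ and
$p_0=\mathcal K_y*p_0(\cdot,0)$. We also have
\[
|\varphi(\delta x')-\varphi(\delta x_0)|\le C\delta\jb{x'-x_0}^3\varphi(\delta x_0),\qquad
p_0(j\pi\pm x,y)=(-1)^jp_0(x,y).
\]
It follows that the functions
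\[
P_j^\pm(x,y)=(-1)^j\,p(j\pi\pm x,y)/\varphi(\delta j\pi),\qquad j\in\mathbb Z,
\]
differ from $p_0$ by $O(\delta)$ in $C^3(Z)$, uniformly in $j$. Fix $\delta$ so small that Step 2 applies
to all of them.

We obtain a critical point $z_j$ of $p$ near each $(j\pi,0)$. It is joined to the two points
$((j\pm\frac12)\pi,y_0)$ by gradient lines of $p$, which are graphs on opposite sides of $z_j$. By Step 2,
their first and second derivatives have the same limits at $z_j$. The two arcs which meet at
$((j+\frac12)\pi,y_0)$ belong to a single gradient line of $p$. The union of all the arcs and the points
$z_j$ is therefore the graph of a function $\mathsf f\in C^2(\R)$. This function is bounded together with
its first two derivatives, and $\mathsf f>-1$. On its graph $\na p$ is tangential or zero, so
$\pa_{\n}p=0$.
\end{proof}

For this surface, $k^2$ is an embedded eigenvalue of the Neumann Laplacian. The traces of $p$ have a
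spectral gap but do not vanish, and the local energy of the corresponding standing wave does not decay.

\section{Conclusion}\label{sec6}

We have proved that Rellich's lemma holds for every scalar rough structure whose own scattering problem
is well posed in the energy space. For sound-soft rough surfaces and monotone rough interfaces, this
makes absorption unnecessary in the presence of a bounded scatterer. For an elastic body, the Jones
modes are the only obstruction to uniqueness at positive frequencies, and the waves produced by a source
in the fluid leave every bounded region. A sound-hard graph, in contrast, can trap a wave by itself.

Our constants are not explicit in the frequency, and we obtain no rate for the local energy decay. The
example of Section \ref{sec5} is two-dimensional. Proposition \ref{prop} allows several traces with
different wavenumbers, so it may also apply to elastic and electromagnetic rough surface problems. We have
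not verified \eqref{hyp} for those systems.

\appendix
\section{The background estimate for a penetrable interface}\label{app}

We prove Lemma \ref{lem:bg} in case (P). After reflecting $y$ if necessary, $q=\om^2/c_0^2$ is
nondecreasing in $y$. For each $x$, the Stieltjes measure $d_yq$ has mass $k_+^2-k_-^2>0$ and is supported
in $|y|\le h_0$.

Suppose first that $b(p,\phi)=\int_{S_0}F\ov\phi$ for all $\phi\in V_0$, with $F\in L^2(S_0)$. Extended by
\eqref{asr}, $p$ solves $\Delta p+qp=-F$ in $\R^d$, so $p\in H^2(S_0)$. Multiply the equation by
$2(y+h)\pa_y\ov p+\ov p$, integrate over $S_0$ and take real parts. This gives
\begin{align*}
2\|\pa_yp\|^2+\iint(y+h)|p|^2\,d_yq\,dx
={}&2h\int_{\G_+}\big(|\pa_yp|^2-|\na_xp|^2+k_+^2|p|^2\big)-\sum_\pm\Rt\jb{\La_\pm p,p}_{\G_\pm}\\
&+\Rt\int_{S_0}F\,\big(2(y+h)\pa_y\ov p+\ov p\big).
\end{align*}
By Plancherel's theorem and \eqref{flux}, the integral over $\G_+$ equals
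\[
2\int_{|\xi|<k_+}(k_+^2-|\xi|^2)|\hat p(\xi,h)|^2d\xi\le2k_+|\I b(p,p)|\le2k_+\|F\|\,\|p\| .
\]
On almost every vertical line,
$\sup_y|p|^2\le C\big(\int|p|^2d_yq+\int|\pa_yp|^2dy\big)$. Since $y+h\ge h-h_0$ on the support of $d_yq$,
we conclude that
\[
\|p\|^2+\|\pa_yp\|^2\le C\|F\|\big(\|p\|+\|\pa_yp\|\big).
\]
Together with $\|\na p\|^2\le k_+^2\|p\|^2+\|F\|\,\|p\|$, this gives $\|p\|_{H^1(S_0)}\le C\|F\|$.

For an arbitrary $p\in V_0$, put $\tau=k_+^2+1$. Let $p_1\in V_0$ solve the coercive problem
$b(p_1,\cdot)+\tau(p_1,\cdot)_{L^2}=b(p,\cdot)$, so that $\|p_1\|_{H^1}\le\|b(p,\cdot)\|_*$. Then
$b(p-p_1,\cdot)=\tau(p_1,\cdot)_{L^2}$, and the first part bounds $p-p_1$. This proves \eqref{apriori}.

\begin{thebibliography}{99}

\bibitem{ABFH} S. Al Humaikani, A.-S. Bonnet-Ben Dhia, S. Fliss and C. Hazard, A Rellich-type theorem for
the Helmholtz equation in a junction of stratified media, arXiv:2504.17345, 2025.

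\bibitem{BGL} G. Bao, Y. Gao and P. Li, Time-domain analysis of an acoustic-elastic interaction problem,
Arch. Ration. Mech. Anal. 229 (2018), 835--884.

\bibitem{BLLZ} G. Bao, H. Liu, P. Li and L. Zhang, Inverse obstacle scattering in an unbounded structure,
Commun. Comput. Phys. 26 (2019).

\bibitem{BFHT} A.-S. Bonnet-Ben Dhia, S. Fliss, C. Hazard and A. Tonnoir, A Rellich type theorem for the
Helmholtz equation in a conical domain, C. R. Math. Acad. Sci. Paris 354 (2016), 27--32.

\bibitem{BS} A.-S. Bonnet-Bendhia and F. Starling, Guided waves by electromagnetic gratings and
non-uniqueness examples for the diffraction problem, Math. Methods Appl. Sci. 17 (1994), 305--338.

\bibitem{CE} S. N. Chandler-Wilde and J. Elschner, Variational approach in weighted Sobolev spaces to
scattering by unbounded rough surfaces, SIAM J. Math. Anal. 42 (2010), 2554--2580.

\bibitem{CM05} S. N. Chandler-Wilde and P. Monk, Existence, uniqueness, and variational methods for
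scattering by unbounded rough surfaces, SIAM J. Math. Anal. 37 (2005), 598--618.

\bibitem{CM09} S. N. Chandler-Wilde and P. Monk, The PML for rough surface scattering, Appl. Numer. Math.
59 (2009), 2131--2154.

\bibitem{CMT} S. N. Chandler-Wilde, P. Monk and M. Thomas, The mathematics of scattering by unbounded,
rough, inhomogeneous layers, J. Comput. Appl. Math. 204 (2007), 549--559.

\bibitem{CZ} S. N. Chandler-Wilde and B. Zhang, A uniqueness result for scattering by infinite rough
surfaces, SIAM J. Appl. Math. 58 (1998), 1774--1790.

\bibitem{FH} R. Froese and I. Herbst, Exponential bounds and absence of positive eigenvalues for $N$-body
Schr\"odinger operators, Comm. Math. Phys. 87 (1982), 429--447.

\bibitem{GLZ} Y. Gao, P. Li and B. Zhang, Analysis of transient acoustic-elastic interaction in an
unbounded structure, SIAM J. Math. Anal. 49 (2017), 3951--3972.

\bibitem{Hor} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

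\bibitem{IS} K. Ito and E. Skibsted, Absence of embedded eigenvalues for Riemannian Laplacians, Adv. Math.
248 (2013), 945--962.

\bibitem{Jones} D. S. Jones, Low-frequency scattering by a body in lubricated contact, Quart. J. Mech.
Appl. Math. 36 (1983), 111--138.

\bibitem{LR} A. Lechleiter and S. Ritterbusch, A variational method for wave scattering from penetrable
rough layers, IMA J. Appl. Math. 75 (2010), 366--391.

\bibitem{LWZ} P. Li, J. Wang and L. Zhang, Inverse obstacle scattering for Maxwell's equations in an
unbounded structure, Inverse Problems 35 (2019), 095002.

\bibitem{LZ} Y. Lu and B. Zhang, Direct and inverse scattering problems by an unbounded rough interface
with buried obstacles, arXiv:1610.03515, 2016.

\bibitem{LM} C. J. Luke and P. A. Martin, Fluid-solid interaction: acoustic scattering by a smooth elastic
obstacle, SIAM J. Appl. Math. 55 (1995), 904--922.

\bibitem{Rellich} F. Rellich, \"Uber das asymptotische Verhalten der L\"osungen von $\Delta u+\lambda u=0$
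in unendlichen Gebieten, Jber. Deutsch. Math.-Verein. 53 (1943), 57--65.

\bibitem{Stein} E. M. Stein, Singular Integrals and Differentiability Properties of Functions, Princeton
University Press, 1970.

\bibitem{Wat} M. Watanabe, Scattering theory for bulk and surface waves in an impedance half-space, I:
radiation conditions and a Rellich-type theorem, arXiv:2610.27885, 2026.

\bibitem{Weder} R. Weder, Spectral and Scattering Theory for Wave Propagation in Perturbed Stratified
Media, Springer, 1991.

\bibitem{WYZ} C. Wei, J. Yang and B. Zhang, Convergence of the perfectly matched layer method for
transient acoustic-elastic interaction above an unbounded rough surface, arXiv preprint, July 2019.

\end{thebibliography}
\end{document}
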